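# Personalized PageRank Estimation and Search: Beating the Bidirectional Trade-off with Landmarks

Claude

*Autonomous unpublished manuscript*

## Abstract

We give new indexes for Personalized PageRank (PPR) estimation and search in a directed graph with $n$ nodes and $m$ edges. Without an index, estimating a score above a threshold $\delta$ takes $\tilde\Theta(\min\{m,1/\delta\})$ time in the worst case. With the bidirectional index of Lofgren, Banerjee and Goel, the product of storage and query time is about $m/\delta$.

First, we show that an index of size $\tilde O(S)$ gives worst-case query time $\tilde O\big((m^3/(S\delta))^{1/4}\big)$. On sparse graphs at the standard threshold $1/n$, near-linear space therefore gives time $\tilde O(n^{3/4})$, where the best known bound was linear. Even an index of size $n^{0.01}$ gives a polynomial speedup.

Second, for every inverse-polynomial threshold and every $\beta>0$, sparse graphs have an index of truly subquadratic size with query time $O(n^\beta)$. For $\delta\le n^{-2}$, no truly subquadratic index with truly sublinear query time was known.

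Both results come from one elementary construction, which uses low-scoring sources to cut off the searches of other sources. Finally, we apply it to sampling and top-$k$ search among the nodes that match a keyword.

## 1. Introduction

Personalized PageRank scores a node $t$ by the probability $\pi_s(t)$ that a randomly stopped walk from $s$ ends at $t$. A system that ranks by this score serves many users on the same graph, so it can afford to prepare an index. This leads to the *PPR indexing problem*. Given

- a directed, weighted graph with $n$ nodes and $m$ edges,
- a threshold $\delta$ below which scores need not be resolved, and
- a family of target sets, such as the single nodes or the nodes matching each keyword,

build a small index from which $\pi_s(T)=\sum_{t\in T}\pi_s(t)$ can be estimated quickly for every source $s$ and every target set $T$.

A table of all answers has quadratic size. With no index, the bidirectional estimator of Lofgren, Banerjee and Goel [1] is fast for an average target, but it can be slow for a popular one. This is unavoidable: the worst-case complexity without an index is $\tilde\Theta(\min\{m,1/\delta\})$ [2].

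The remedy in [1] is to store a reverse vector for each target. For a parameter $r_{\max}$, this takes $O(m/r_{\max})$ space and gives $O(r_{\max}/\delta)$ query time. The authors name this storage cost as one of the two main limitations of their method. To our knowledge, the product $m/\delta$ has remained the best worst-case trade-off on sparse graphs. It has two unwelcome consequences:

- A linear-size index is no faster than plain Monte Carlo.
- For $\delta\le n^{-2}$, either the space is essentially quadratic or the time is essentially linear.

Small thresholds matter in search, where $\delta$ must be as low as the score of the $k$-th best match.

We beat this trade-off using two ideas. The first is to index *sources with low scores*, which we call landmarks. If $\pi_h(T)$ is small, the nodes that $h$ visits carry little score in total, so a few random samples describe them well. The same samples serve any other source at every node that it visits no more often than $h$ does. We say that such a node is *covered*. About $m/B$ greedily chosen landmarks leave each low-scoring source with only $B$ uncovered nodes to explore.

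The second idea is that the covered nodes, which may be most of the graph, need not be stored. Whether a node is covered is itself a PPR question, from the landmarks to that node. It has a much milder threshold than the original question, so we answer it at query time.

Our results have limitations. We do not know whether the exponents are optimal, and the gains shrink as the graph gets denser. Preprocessing takes $\tilde O(m^2)$ time per target set. The graph is static, and we report no experiments.

**Contributions:**

- A trade-off $SQ^4=\tilde O(m^3/\delta)$ between index size $S$ and worst-case query time $Q$ (Theorem 1).
- For every constant $j$, an index of size $\tilde O(nm/B)$ with query time $\tilde O(B^j\delta^{-1/j})$ (Theorem 2).
- A near-linear-size PPR sampler, and a subquadratic-size top-$k$ index, with query times independent of the number of matches (Theorems 3 and 4).

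For $m=\tilde O(n)$, the worst-case bounds compare as follows, up to logarithmic factors.

| Threshold | Index size | Previous query time | New query time |
|---|---|---|---|
| $1/n$ | $n^{1/2}$ | $n$ | $n^{7/8}$ |
| $1/n$ | $n$ | $n$ | $n^{3/4}$ |
| $n^{-\lambda}$, $\lambda\ge2$ | $n^{2-\Omega(\beta^2/\lambda)}$ | $n$ | $n^\beta$, any fixed $\beta\in(0,1)$ |

## 2. Preliminaries

The graph has no parallel edges, and every node has an out-edge. The edge weights $w_{u,v}$ form a stochastic matrix $W$. For teleport probability $\alpha$,

$$\pi_s(t)=\alpha\sum_{\ell\ge0}(1-\alpha)^\ell W^\ell[s,t].$$

Each node lies in at most $\gamma$ target sets. Single-pair estimation is the case of singletons, with $\gamma=1$. An estimate of a number $z\ge0$ is **$(\epsilon,\delta)$-accurate** if its error is at most $\epsilon\max\{z,\delta\}$.

The input consists of the target sets, as sorted lists, and the in- and out-adjacency lists. Each edge records its position in both of its lists, and a random step can be sampled in logarithmic time. Index size counts the words stored in addition to this input. As in [1], arithmetic operations have unit cost.

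We assume $\epsilon,\delta\in(0,1)$ and $1/\alpha,1/\epsilon,1/\delta,\gamma\le n^{O(1)}$. The notation $\tilde O$ hides factors polynomial in $\log n$, $1/\alpha$ and the inverse accuracy parameters. It hides no power of $1/\delta$. "With high probability" (w.h.p.) means with failure probability at most any desired inverse polynomial in $n$, and $C_0$ is a correspondingly large constant.

We use the following Chernoff bound. If $X$ is a sum of independent variables in $[0,b]$, with $\mathbb E X\le M$, and $0<\eta\le1$, then

$$\Pr\big[|X-\mathbb EX|>\eta M\big]\le 2\exp\big(-\eta^2M/(3b)\big).\tag{1}$$

**The Layered Graph**

We unroll the walk into an acyclic graph with in-degree at most two. Let $L=\lceil\alpha^{-1}\ln(4/(\epsilon\delta))\rceil$, and make copies $v_0,\dots,v_{L-1}$ of each node $v$.

For $i\ge1$, make $v_i$ the root of a binary tree of height $\lceil\log_2n\rceil$, with one leaf for each in-edge of $v$. Its nodes at height $b$ are the consecutive blocks of $2^b$ positions in the in-list of $v$. Tree edges point towards the root and have weight 1. For each edge $(u,v)$, join $u_{i-1}$ to the corresponding leaf by an edge of weight $(1-\alpha)w_{u,v}$.

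The result has a node set $U$ of size $N=\tilde O(m)$, arranged in $\Lambda=\tilde O(1)$ layers, and a substochastic transition matrix $P$. It need not be stored, because it can be navigated from the adjacency lists. Put $g=\sum_{\ell<\Lambda}P^\ell=(I-P)^{-1}$. Then $g(v,u)$ is the probability that a $P$-walk from $v$ visits $u$.

For a target set $T$, let $c_T$ equal $\alpha$ on the copies of nodes of $T$ and $0$ elsewhere. Let $x_T=gc_T$, so that $x_T=c_T+Px_T$. The value $x_T(v)$ is the probability that the walk from $v$ stops in $T$ before the copies run out. Hence

$$0\le x_T\le1,\qquad \sum_T\|x_T\|_1\le\gamma N,\qquad |x_T(s_0)-\pi_s(T)|\le\epsilon\delta/4.$$

It therefore suffices to find an $(\epsilon/2,\delta)$-accurate estimate of $x_T(s_0)$. Since $P^\ell x_T\le x_T$, we also have

$$\sum_u g(v,u)\le\Lambda,\qquad \sum_u g(v,u)\,x_T(u)\le\Lambda\,x_T(v).\tag{2}$$

**The Bidirectional Estimator**

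The next lemma is the estimator of [1], with the reverse push of [3], adapted to the layered graph.

**Lemma 1.** *Let $c$ be a positive multiple of the indicator vector of a set, let $a\ge0$ be a nonzero vector, and let $\theta,\tau>0$ and $\eta\in(0,1)$.*

*(a) In time $\tilde O(1+\|gc\|_1/\theta)$ we can find $p,r\ge0$ with $gc=p+gr$ and $\|r\|_\infty\le\theta$.*

*(b) Run $w=\lceil C_0\eta^{-2}\Lambda\theta\|a\|_1\log n/\tau\rceil$ walks from the distribution $a/\|a\|_1$. Let $\tilde a(v)$ be $\|a\|_1$ times the fraction of walks that visit $v$. Then w.h.p. $\langle a,p\rangle+\langle\tilde a,r\rangle$ is an $(\eta,\tau)$-accurate estimate of $\langle a,gc\rangle$.*

*(c) Given a bound $M\ge\|gc\|_1$, such an estimate can be computed in time $\tilde O\big(|\mathrm{supp}\,a|+\sqrt{\|a\|_1M/\tau}\big)$.*

*Proof.* (a) Start from $p=0$ and $r=c$. If $\|c\|_\infty\le\theta$, stop, and access $r$ through membership tests. Otherwise $|\mathrm{supp}\,c|\le\|gc\|_1/\theta$, and we process the layers from last to first.

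At each node with $r(v)>\theta$, set $p(v)=r(v)$, add $P(u,v)r(v)$ to $r(u)$ for each of the at most two in-neighbors $u$, and set $r(v)=0$. This preserves $gc=p+gr$, because $g(I-P)=I$. Since $p\le gc$, at most $\|gc\|_1/\theta$ nodes are pushed.

(b) We have $\mathbb E\langle\tilde a,r\rangle=\langle a,gr\rangle\le\langle a,gc\rangle$. Each walk contributes at most $\|a\|_1\Lambda\theta/w$ to $\langle\tilde a,r\rangle$. Apply (1).

(c) Take $\theta=\sqrt{M\tau/\|a\|_1}$. ∎

## 3. PageRank Estimation

We first describe an index for one target set, and a procedure that uses it to reduce a query to a much easier one. We then analyze this procedure and derive the two main theorems.

**The `Landmark-PPR` Algorithm**

Fix $T$, and write $x=x_T$ and $c=c_T$. The parameters are a search budget $B>0$, a cut-off $K\ge1$ and an accuracy $\eta\in(0,1)$. We take $K$ and $1/\eta$ to be at most $n^{O(1)}$.

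We measure the size of a search by node costs $\omega$, defined from the last layer to the first by

$$\omega(v)=\sum_{u\in U}g(u,v)+\frac14\sum_{u:\,P(v,u)>0}\omega(u).$$

The first term pays for a reverse push from $v$, and it gives $\omega(v)\ge1$. The second ensures that the out-neighbors of $v$ have total cost at most $4\omega(v)$. By (2) and the in-degree bound, $\omega(U)\le\Lambda N+\omega(U)/2$. So

$$\omega(U)\le2\Lambda N.\tag{3}$$

The index has one part for each *scale* $\mu\in\{1,\frac12,\frac14,\dots\}$ with $\mu>\delta/2$. That part serves the sources $s\in U$ with $x(s)\le\mu$. Given a set $H$ of landmarks, the *active set* of $s$ is

$$A_s=\{u:\ g(s,u)\ge1/K,\ \text{ and } g(s,u)>2g(h,u)\text{ for all }h\in H\}.$$

> **Algorithm 1: `BuildIndex`$(T,B,K,\eta)$**
>
> 1. Store $x(v)$ for every node $v$ with $\omega(v)>B$.
> 2. For each scale $\mu$, do steps 3–5.
> 3. Start with $H=\emptyset$. For each $s\in U$ with $x(s)\le\mu$ in turn, add $s$ to $H$ if currently $\omega(A_s)>B$.
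> 4. Let $y(u)=\sum_{h\in H}g(h,u)$ and $q(u)=\min\{1,\kappa\,x(u)y(u)/\mu\}$, where $\kappa=C_0\eta^{-2}\log n$.
> 5. Independently for each $u$, set $\tilde x(u)=x(u)/q(u)$ with probability $q(u)$, and $\tilde x(u)=0$ otherwise. Store $H$ and the nonzero entries of $\tilde x$.

Active sets only shrink as $H$ grows, and $A_s$ becomes empty when $s$ is added. So at the end of step 3,

$$\omega(A_s)\le B\quad\text{for every }s\text{ with }x(s)\le\mu.\tag{4}$$

The vectors $y$ and $\omega$ are not stored. Instead, the query uses a test `Covered`$(u,\phi)$, defined for $\phi\ge1/K$. The test is *correct* if it behaves as follows:

- **(C1)** It answers yes whenever $g(h,u)\ge\phi/2$ for some $h\in H$.
- **(C2)** It answers no whenever $y(u)<\phi/16$.

Lemma 4 gives two implementations. Neither reads $\tilde x$.

The query pushes probability mass forward from $s$. Mass that reaches a covered node is *settled* using the stored sample. Small amounts of mass are *deferred* to a later computation.

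> **Algorithm 2: `Prune`$(s,\mu)$**, for a source with $x(s)\le\mu$
>
> 1. If $x(s)$ is stored, return $z=x(s)$ and $d=0$.
> 2. Set $f=e_s$, $z=0$ and $d=0$.
> 3. For each node $u$ with $f(u)>0$, in order of layers:
>    - **Defer** $u$ if $f(u)<1/K$: set $d(u)=f(u)$.
>    - Otherwise, **settle** $u$ if `Covered`$(u,f(u))$: add $f(u)\tilde x(u)$ to $z$.
>    - Otherwise, **push** $u$: add $f(u)c(u)$ to $z$, and add $f(u)P(u,v)$ to $f(v)$ for each out-neighbor $v$.
> 4. Return $(z,d)$.

**Storage Analysis**

**Lemma 2.** *At each scale, $|H|=\tilde O(N/B)$. W.h.p. the whole index has size $\tilde O(1+N/B)$.*

*Proof.* By (3), step 1 stores at most $2\Lambda N/B$ values.

Fix a scale and a node $u$, and consider the landmarks $s$ for which $u$ belonged to $A_s$ just before $s$ was added. Their values $g(s,u)$ lie in $[1/K,1]$, and each is more than twice the previous one. So there are at most $1+\log_2K$ such landmarks. Every landmark had $\omega(A_s)>B$ just before it was added, and therefore

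$$B\,|H|\le\omega(U)(1+\log_2K)=\tilde O(N).$$

By (2) and $x(h)\le\mu$, the expected number of sampled entries is

$$\sum_uq(u)\le\frac\kappa\mu\sum_{h\in H}\sum_ug(h,u)x(u)\le\kappa\Lambda|H|.$$

By (1), the actual number is at most $2\kappa\Lambda|H|$ w.h.p. There are $O(\log n)$ scales. ∎

Each row of $g$ can be computed in $O(N)$ time, so Algorithm 1 runs in time $\tilde O(N^2)$.

**Accuracy Analysis**

**Lemma 3.** *Let $x(s)\le\mu$, and suppose all tests are correct. If `Prune` passes step 1, the nodes it reaches have total cost at most $5B$. In every case its output satisfies*

$$|\mathrm{supp}\,d|\le5B,\qquad\|d\|_1\le5B/K,\qquad\langle d,x\rangle\le\mu,$$

*and, w.h.p. over $\tilde x$,*

$$\big|x(s)-z-\langle d,x\rangle\big|\le\eta\mu.$$

So the unit mass at $s$ is replaced by a mass of only $5B/K$. The remaining problem can be solved with a threshold about $K/B$ times larger.

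*Proof.* If $x(s)$ is stored, the claims are immediate. Assume it is not, so that $\omega(s)\le B$.

The mass $f(u)$ is the total probability of a subset of the paths from $s$ to $u$, so $f(u)\le g(s,u)$. If $u$ is pushed, then $f(u)\ge1/K$, and (C1) gives $g(h,u)<f(u)/2$ for all $h\in H$. Hence $u\in A_s$. By (4), the pushed nodes have total cost at most $B$.

Every other node reached, apart from $s$, is an out-neighbor of a pushed node. So the nodes reached have total cost at most $5B$, and there are at most $5B$ of them. Each deferred node holds less than $1/K$, which gives $\|d\|_1\le5B/K$.

Applying $x=c+Px$ at each pushed node gives the exact identity

$$x(s)=\sum_{u\text{ pushed}}f(u)c(u)+\sum_{u\text{ settled}}f(u)x(u)+\langle d,x\rangle.$$

All terms are nonnegative, so each of the last two is at most $\mu$. The output $z$ consists of the first two terms, with $\tilde x$ in place of $x$.

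The vector $f$ and the set of settled nodes do not depend on $\tilde x$, so we may condition on them. By (C2), a settled node has $0<f(u)\le16y(u)$. If $q(u)=1$ or $x(u)=0$, then $\tilde x(u)=x(u)$. For every other settled node, $f(u)\tilde x(u)$ has mean $f(u)x(u)$, and

$$0\le f(u)\tilde x(u)\le\frac{16\,y(u)\,x(u)}{q(u)}=\frac{16\mu}{\kappa}.$$

These variables are independent and their means sum to at most $\mu$. By (1), the error exceeds $\eta\mu$ with probability at most $2\exp(-\eta^2\kappa/48)$. ∎

The query does not know the right scale in advance. It finds one by repeated halving.

**Halving rule.** Fix $\epsilon'\in(0,1)$ and $\tau\in[\delta,1]$. Suppose that, at each scale $\mu>\tau/2$ with $x(s)\le\mu$, we can compute an estimate $\hat x$ of $x(s)$ with error at most $\epsilon'\mu/16$. Start at $\mu=1$. If $\hat x>\mu/4$ or $\mu\le\tau$, return $\hat x$. Otherwise halve $\mu$ and repeat.

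This takes $O(\log n)$ rounds and returns an $(\epsilon',\tau)$-accurate estimate. To see this, consider the three cases.

- If we continue, then $x(s)\le\mu/4+\mu/16\le\mu/2$, so the next scale is valid.
- If we stop with $\hat x>\mu/4$, then $x(s)\ge3\mu/16$, so the error is at most $\epsilon'x(s)$.
- If we stop with $\mu\le\tau$, the error is at most $\epsilon'\tau$.

**Running Time Analysis**

**Lemma 4.** *Let $x(s)\le\mu$. `Prune`$(s,\mu)$ can be run*

*(a) in time $\tilde O(1+BK)$, with deterministic tests that are always correct, or*

*(b) in time $\tilde O(B+\sqrt{NK})$, with randomized tests that are all correct w.h.p.*

*Proof.* Apart from the tests, the work is $\tilde O(1+B)$ by Lemma 3, since the in-degrees are at most two. If $H$ is empty, every test answers no. Assume it is not. Note that $\|ge_u\|_1\le\omega(u)$, and that the tested nodes have total cost at most $5B$.

(a) Apply Lemma 1(a) to $e_u$ with $\theta=1/(4\Lambda K)$. By (2), every $h$ satisfies

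$$0\le g(h,u)-p(h)\le\Lambda\theta\le\phi/4.$$

Scan the support of $p$, and answer yes if it contains a landmark with $p(h)\ge\phi/4$. This satisfies (C1) and (C2). One test takes $\tilde O(K\omega(u))$ time, so all tests together take $\tilde O(BK)$.

(b) We have $y(u)=\langle\mathbf 1_H,ge_u\rangle$. Use Lemma 1(a,b) with $a=\mathbf 1_H$ and $\theta=B/\sqrt{NK}$ to compute a $(1/8,1/K)$-accurate estimate $\hat y$ of $y(u)$. Answer yes if $\hat y\ge\phi/4$.

The error is at most $\frac18\max\{y(u),\phi\}$. So $y(u)\ge\phi/2$ implies $\hat y\ge3\phi/8$, which gives (C1). Also $y(u)<\phi/16$ implies $\hat y<3\phi/16$, which gives (C2).

The walks from $H$ do not depend on $u$, so we generate them once for all tests. By a union bound, the estimates are w.h.p. accurate for all $u\in U$ at once. It is therefore harmless that the tested nodes are chosen adaptively.

By Lemma 2, the walks take time $\tilde O(1+\theta K|H|)=\tilde O(\sqrt{NK})$. The reverse pushes take time $\tilde O(B+B/\theta)=\tilde O(B+\sqrt{NK})$ in total. The inner products are computed by scanning the supports of the vectors $p$ and $r$, within the same bound. ∎

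A run that exceeds its time bound is aborted. This happens only when one of the high-probability events fails, so all query times below hold in the worst case.

**Small Indexes**

Our first main result applies `Prune` once per scale and finishes with the bidirectional estimator.

**Theorem 1.** *For every graph, every family of target sets and every $1\le S\le m/\delta$, we can build in polynomial time an index that w.h.p. has size $\tilde O(\gamma S)$ and the following property. For any source $s$ and target set $T$, a query returns w.h.p. an $(\epsilon,\delta)$-accurate estimate of $\pi_s(T)$, in worst-case time*

$$\tilde O\Big(\big(m^3/(S\delta)\big)^{1/4}\Big).$$

*In particular, an index of size $\tilde O(\gamma m)$ gives query time $\tilde O(m^{1/2}\delta^{-1/4})$.*

With $\gamma=1$ and near-linear space, this improves polynomially on $\min\{m,1/\delta\}$ whenever $1/\delta=m^\lambda$ for a constant $\lambda\in(2/3,2)$. For $m=\tilde O(n)$ and $\delta=1/n$, the query time is $\tilde O(n/S^{1/4})$, so an index of any polynomial size gives a polynomial gain.

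The proof rests on a balance. The targets for which the bidirectional estimator is slow are those with large $\|x_T\|_1$. There are few such targets, so each of them can be given many landmarks.

*Proof.* Put

$$K=\sqrt{N/(S\delta)}\ge1,\qquad Q=\sqrt{NK}=\big(N^3/(S\delta)\big)^{1/4}.$$

If $K>N$, then $Q>N$, and we compute $x_T$ directly in $\tilde O(N)$ time. So assume $K\le N$. For each nonempty $T$, let $M_T=\|x_T\|_1$ and $B_T=N^2/(SM_T)$. We will use the identity

$$\frac{N^2}{SK\delta}=NK=Q^2.\tag{5}$$

*Sets with $B_T\ge K$.* We store nothing for these sets. They satisfy $M_T\le N^2/(SK)$. By (5), Lemma 1(c) with $a=e_{s_0}$ and $\tau=\delta$ gives an $(\epsilon/2,\delta)$-accurate estimate in time $\tilde O(Q)$.

*Sets with $B_T<K$.* We store $M_T$ and the index `BuildIndex`$(T,B_T,K,\eta)$, with $\eta=\epsilon/64$. Since $N/B_T>1$, Lemma 2 bounds its size by $\tilde O(N/B_T)=\tilde O(SM_T/N)$. As $\sum_TM_T\le\gamma N$, the total size is $\tilde O(\gamma S)$.

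At a scale $\mu\ge x_T(s_0)$, run `Prune`$(s_0,\mu)$ with the tests of Lemma 4(b). This takes $\tilde O(Q)$ time, because $B_T<K\le N$ gives $B_T\le Q$.

If $d\neq0$, estimate $\langle d,x_T\rangle$ using Lemma 1(c) with $a=d$, $\tau=\mu$ and accuracy $\eta$. By Lemma 3 and $\mu>\delta/2$,

$$\frac{\|d\|_1M_T}{\mu}\le\frac{10B_TM_T}{K\delta}=\frac{10N^2}{SK\delta}=10Q^2.$$

So this step also takes $\tilde O(Q)$ time. Its error is at most $\eta\mu$, since $\langle d,x_T\rangle\le\mu$.

Adding $z$ gives $x_T(s_0)$ to within $2\eta\mu=(\epsilon/2)\mu/16$. The halving rule now yields an $(\epsilon/2,\delta)$-accurate estimate. ∎

**Small Thresholds**

Our second main result applies `Prune` recursively. The expensive part of a call is its tests, and the tests do not recurse. So the cut-off $K$ enters the running time only once, while each level of recursion multiplies the threshold by about $K/B$.

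**Theorem 2.** *Let $j\ge1$ be a constant integer and let $1\le B\le n$. For every graph and every family of target sets, we can build in polynomial time an index that w.h.p. has size $\tilde O(\gamma nm/B)$ and the following property. For any source $s$ and target set $T$, a query returns w.h.p. an $(\epsilon,\delta)$-accurate estimate of $\pi_s(T)$, in worst-case time*

$$\tilde O\big(B^j\delta^{-1/j}\big).$$

For example, let $\alpha,\epsilon,\gamma$ be constants, let $\delta=n^{-\lambda}$ for a constant $\lambda\ge1$, and fix $\beta\in(0,1)$. Choose

$$j=\lceil3\lambda/\beta\rceil,\qquad B=n^{\beta/(3j+3)}.\tag{6}$$

The query time is then $O(n^\beta)$ and the size is $m\,n^{1-\Omega(\beta^2/\lambda)}$. This is truly subquadratic on sparse graphs, however large $\lambda$ is.

*Proof.* Let $R=\delta^{-1/j}$, $K=10BR$ and $\epsilon_i=48^{\,i-j}\epsilon/2$. Run `BuildIndex`$(T,B,K,\epsilon_1)$ for each of the at most $\gamma n$ nonempty target sets. Lemma 2 gives the size bound.

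Use the deterministic tests of Lemma 4(a). By a union bound, w.h.p. the conclusion of Lemma 3 holds for all $T$, all scales $\mu$ and all $s\in U$ with $x_T(s)\le\mu$. Assume that it does. Every deferred vector then satisfies $\|d\|_1\le1/(2R)$.

Fix $T$. We show by induction on $i\le j$ that, for any $s\in U$, an $(\epsilon_i,R^{-i})$-accurate estimate of $x(s)$ can be found w.h.p. in time $\tilde O(B^iR)$. The case $i=j$ is the theorem.

For $i=1$, use Lemma 1(b) with $a=e_s$, $\theta=\alpha$ and $\tau=1/R$. No reverse push is needed, and there are $\tilde O(R)$ walks.

For the step from $i$ to $i+1$, let $\tau=R^{-(i+1)}$, and consider a scale $\mu>\tau/2$ with $x(s)\le\mu$. Run `Prune`$(s,\mu)$. For each $u\in\mathrm{supp}\,d$, obtain an estimate $\hat x(u)$ from the induction hypothesis, and return $z+\sum_ud(u)\hat x(u)$. The error is at most

$$\epsilon_1\mu+\epsilon_i\big(\langle d,x\rangle+\|d\|_1R^{-i}\big)\le\epsilon_i(2\mu+\tau/2)\le3\epsilon_i\mu=\epsilon_{i+1}\mu/16.$$

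The halving rule turns this into an $(\epsilon_{i+1},\tau)$-accurate estimate.

Each scale costs $\tilde O(BK)=\tilde O(B^2R)$ for `Prune`, plus at most $5B$ recursive calls. The total is $\tilde O(B^{i+1}R)$. There are polynomially many base-case calls, each with fresh random walks, so w.h.p. they all succeed. ∎

## 4. Personalized PageRank Search

In the search problem of [1], a keyword selects a set $T$, and we want the members of $T$ that score highest for the searching user $s$. The baseline is to estimate every candidate separately. With Theorem 2 applied to singletons and the parameters (6), this takes $O(|T|n^\beta)$ time. It works even if $T$ is first revealed at query time, in which case it is within a factor $n^\beta$ of the time needed to read $T$.

When the keywords are known in advance, we can remove the dependence on $|T|$. As in [1], suppose that each node has at most $\gamma$ keywords.

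### 4.1 Sampling from a Keyword in Near-Linear Space

The sampler of [1] returns each significant target with probability roughly proportional to its score. We obtain this guarantee with near-linear storage.

**Theorem 3.** *There is an index of size $\tilde O(\gamma m)$ with the following property. Given a source $s$ and a keyword set $T$, a query returns a random member of $T$ in worst-case time $\tilde O(m^{1/2}\delta^{-1/4})$. Each $t\in T$ with $\pi_s(t)\ge\delta$ is returned with probability $(1\pm\epsilon)\,\pi_s(t)/\pi_s(T)$, over the randomness of the index and the query.*

With this much storage, the sampler of [1] needs time about $1/\delta$ to produce its first sample. It does produce later samples in constant time, whereas ours pays the full cost for each.

*Proof.* Split each keyword set recursively into halves, forming a binary tree of depth at most $D=\lceil\log_2n\rceil$. The tree nodes form a family of target sets in which each graph node appears at most $\gamma(D+1)$ times. Store these sets, and apply Theorem 1 to them with $S=m$ and accuracy $\epsilon'=\epsilon/(8D)$.

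A query descends from the root. At each tree node it estimates the scores of the two children, and picks a child in proportion to the estimates. If both estimates are zero, it picks either child.

Let $\pi_s(t)\ge\delta$. Every set on the path to $t$ has score at least $\delta$. Suppose that the estimates for these sets and their siblings are all accurate. Then, at each step, the estimate for the child containing $t$ has relative error at most $\epsilon'$. The sum of the two estimates is within relative error $2\epsilon'$ of the parent's score.

So each branching probability is correct up to a factor in $[1-3\epsilon',1+4\epsilon']$. The exact probabilities multiply to $\pi_s(t)/\pi_s(T)$, and the error factors multiply to a number in $1\pm\frac34\epsilon$. Finally, we can make the probability of any inaccurate estimate at most $\epsilon\delta/4$, which is at most $\frac\epsilon4\pi_s(t)/\pi_s(T)$. ∎

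### 4.2 Top-$k$ Search

Sampling finds the best results only when the scores are skewed. The next guarantee needs no assumption on their distribution.

**Theorem 4.** *Let $j\ge1$ be a constant integer and let $1\le B\le n$ be an integer. There is an index of size $\tilde O(\gamma nm/B)$ with the following property. Given $s$, a keyword set $T$ and $k\le|T|$, a query returns distinct targets $t_1,\dots,t_k\in T$ in worst-case time $\tilde O(kB^{j+1}\delta^{-1/j})$. If $\nu_i$ is the $i$-th largest score in $T$, then w.h.p., for all $i\le k$,*

$$\pi_s(t_i)\ge\nu_i-2\epsilon\max\{\nu_i,\delta\}.$$

With the parameters (6), rounding $B$ down, sparse graphs thus admit top-$k$ search in time $O(kn^\beta)$ and truly subquadratic space, for every inverse-polynomial threshold.

*Proof.* Build the index of Theorem 2 for singletons. Split each keyword set with more than $B$ members into $\lceil|T|/B\rceil$ blocks of size at most $B$. There are at most $2\gamma n/B$ blocks in all. For each source and each such keyword, store the list of its blocks in decreasing order of their largest score. These lists take $O(\gamma n^2/B)$ words.

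A query estimates every target in the first $k$ blocks, or all of $T$ if $|T|\le B$. This is at most $kB$ targets. It returns those with the $k$ largest estimates, in order.

If a target is omitted, each of the first $k$ blocks contains a target scoring at least as much. So, for each $i\le k$, at least $i$ of the evaluated targets have score at least $\nu_i$. The function $z\mapsto z-\epsilon\max\{z,\delta\}$ is increasing, so the estimate for $t_i$ is at least $\nu_i-\epsilon\max\{\nu_i,\delta\}$. If $\pi_s(t_i)<\nu_i$, the error of this estimate is at most $\epsilon\max\{\nu_i,\delta\}$. The claim follows. ∎

## 5. Related Work

**Estimation without an index.** The estimator of [1] combines the reverse push of Andersen et al. [3] with random walks, and we use it as a subroutine. Bertram et al. [2] determined the worst-case and average-case complexity of single-pair estimation in several query models. The same authors later gave an instance-optimal algorithm [4]. Their lower bounds concern algorithms that have no precomputed information about the graph, so they do not conflict with our results.

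**PPR indexes.** Jeh and Widom [5] store vectors for selected hubs. Fogaras et al. [6] store the endpoints of random walks, and Sarlós et al. [7] store rounded or sketched vectors. For the accuracy considered here, both take about $n/\delta$ words. HubPPR [8] precomputes walks and reverse pushes at hubs to accelerate the estimator of [1]. A hub helps when a search runs into it. Our landmarks help without being reached: a landmark only has to visit the same nodes as the source does.

**Landmarks and covering arguments.** Pruning a search by landmarks comes from the shortest-path algorithm of Goldberg and Harrelson [9]. Eden, Indyk and Xu [10] showed, under a tie-breaking assumption, that $b$ landmarks leave $O(n/b)$ extra scanned nodes on average.

The greedy rule in Algorithm 1 is a weighted relative of the rule of Larsen and Williams [11] for Boolean matrix-vector products, which was sharpened by Chakraborty, Kamma and Larsen [12]. Their data structures keep a list of all-zero submatrices, each covering many new entries. In our setting the covered nodes do not have score zero, so we account for them by importance sampling. We also recompute coverage by local search instead of storing it, which is what makes the index small.

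**Other space-time trade-offs.** Goldstein et al. [13] study trade-offs for set disjointness and bounded-length reachability. Alman and Vassilevska Williams [14] recently gave an algebraic data structure that returns entries of a thin matrix product without storing the whole product. Our indexes use no fast matrix multiplication.
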